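\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pst}{\mathcal{P}_{st}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\boxxx}[1]{\begin{center}\fbox{\begin{minipage}{11.4cm}#1\end{minipage}}\end{center}}

\begin{document}

\title{Short proofs for linearizing quadratic and higher-order shortest path problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Short proofs for linearizing shortest path problems}
\institute{}
\maketitle

\begin{abstract}
A cost function on the $s$-$t$-paths of a digraph is linearizable if it is a sum of arc costs. \c{C}ela, Klinz, Lendl, Woeginger and Wulf showed that on acyclic digraphs it suffices to check this on two-path systems. They also showed that linearizability of order-$d$ costs on $m$ arcs can be decided in $\bigO(d^2m^d)$ time. We give short, self-contained proofs of both results. The characterization is a telescoping sum. The recursive algorithm is replaced by one pass over the cost coefficients, which uses nothing but flow conservation and takes $\bigO(dm^d)$ time. The identities applied in this pass also give an explicit basis of the space of linearizable instances.
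\end{abstract}

\section{Introduction}

We study the question of when a nonlinear shortest path problem is an ordinary one. Let $G=(V,A)$ be a digraph with $n$ vertices, $m$ arcs, a source $s$ and a sink $t\ne s$, and let $\Pst$ be the set of its simple directed $s$-$t$-paths. The \emph{Shortest Path Problem (SPP)} with arc costs $c\colon A\to\R$ asks for a path $P\in\Pst$ minimizing
\[
c(P):=\sum_{a\in P}c(a).
\]
In the \emph{Order-$d$ Shortest Path Problem (SPP$_d$)} every set $S$ of at most $d$ arcs, the empty set included, has a real cost $q(S)$, and the objective becomes
\[
f_q(P):=\sum_{S\subseteq P,\ |S|\le d}q(S).
\]
The case $d=2$ is the \emph{Quadratic Shortest Path Problem (QSPP)}, which is NP-hard~\cite{rostami}. In the \emph{Generic Shortest Path Problem (GSPP)} the objective is an arbitrary function $f\colon\Pst\to\R$.

\begin{definition}
An instance $(G,s,t,f)$ is \emph{linearizable} if some $c\colon A\to\R$ satisfies $f(P)=c(P)$ for all $P\in\Pst$. We then say that $c$ \emph{linearizes} $f$.
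\end{definition}

Bookhold~\cite{bookhold} introduced this notion for the quadratic assignment problem. For the QSPP, recognizing linearizable instances is coNP-complete when directed cycles are allowed~\cite{cela21}. Hu and Sotirov gave polynomial algorithms for grids~\cite{hs18} and then for all acyclic digraphs~\cite{hs21}, the latter with running time $\bigO(nm^3)$.

The main theorem of \c{C}ela, Klinz, Lendl, Woeginger and Wulf~\cite{cela23} states that a GSPP instance on an acyclic digraph is linearizable iff all its two-path systems are.\footnote{Our descriptions of their arguments refer to the arXiv version. The full version is~\cite{cela25}.} They fix a system of nonbasic arcs, define the arc costs by induction along a topological order, and then show that this definition is consistent. Matuschke~\cite[Sect.~6]{matuschke} independently proved an equivalent statement, about a conservation law of Dahan, Amin and Jaillet~\cite{dahan}, by means of Farkas' lemma.

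From their characterization, the authors of~\cite{cela23} derive an $\bigO(d^2m^d)$ time algorithm for linearizing the SPP$_d$. It reduces an instance to $\bigO(m)$ instances of an all-paths-equal-cost problem of order $d-1$ on subgraphs, and turns these back into linearization problems. The time bound requires tables of partial sums shared among the subproblems. A second pass through this recursion yields a matrix whose kernel is the space of linearizable instances.

\medskip
\textbf{Contribution and organization of the paper.}
We prove all three theorems of~\cite{cela23} from first principles. Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:char} we obtain the characterization by completing each initial part of a path in a fixed way and summing the changes in cost. No inductive construction, reduced form or duality is needed. These changes in cost appear in~\cite{cela23} as the values $\mathrm{val}(a)$, where their linearizing property is deduced from the inductive proof. We take them as the definition of the arc costs.

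In Section~\ref{sec:algo} we solve the linearization problem in $\bigO(dm^d)$ time, without recursion or auxiliary instances and independently of the characterization. One rewriting rule brings the costs into a unique normal form, and an instance is linearizable iff this form has order at most one. Section~\ref{sec:space} reads off a basis of the linearizable instances from the same rule.

The general tools behind Section~\ref{sec:algo} are known. Multiplying a linear constraint by monomials is the reformulation-linearization technique~\cite{sa}, which was connected with linearizability in~\cite{hs21,wa}. Our normal form is an expansion in standard monomials in the sense of Gr\"obner bases~\cite{clo}; see~\cite{cm} for finite point sets. In order one it is essentially the reduced form of Hu and Sotirov~\cite{hs21}. What we add is an explicit description of the standard monomials for paths, together with a linear time reduction to them. No result of these theories is assumed.

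\section{Notation and preliminaries}\label{sec:prelim}

Throughout, $G$ is acyclic and \emph{$\Pst$-covered}, meaning that every arc and every vertex lies on an $s$-$t$-path. Other arcs and vertices are irrelevant and can be deleted. In particular $n\le m+1$. We identify a path with its set of arcs and regard a single vertex as a trivial path. Concatenation is written $P\cdot Q$; by acyclicity it always produces a simple path. An arc $(u,v)$ has \emph{tail} $u$. The sets of arcs entering and leaving $u$ are $\delta^-(u)$ and $\delta^+(u)$, and $\deg(u)$ is their total size. The bracket $[\,\cdot\,]$ is $1$ if the enclosed statement holds and $0$ otherwise.

\boxxx{\textbf{Problem:} \textsc{Lin}SPP$_d$ on acyclic digraphs\\[1ex]
\textbf{Instance:} $G,s,t$ as above, an integer $d\ge2$, and order-$d$ costs $q$.\\[1ex]
\textbf{Task:} Return a function $c\colon A\to\R$ that linearizes $f_q$, or report that there is none.}

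Arithmetic operations and accesses to one-dimensional arrays take unit time.

\begin{remark}
As in the problem statement and the proofs of~\cite{cela23}, arc costs may be negative. If nonnegative ones are wanted, the usual potential shift applies. Let $c$ linearize $f$, let $p(v)$ be the least $c$-cost of an $s$-$v$-path for $v\neq t$, and let $p(t)=0$. The costs $c(a)+p(u)-p(v)$ for $a=(u,v)$ also linearize $f$ and are computable in $\bigO(m)$ time. They are nonnegative iff $f$ is.
\end{remark}

\section{A characterization of linearizable instances of the GSPP}\label{sec:char}

\begin{definition}[\cite{cela23}]
A \emph{two-path system} $(v,P_1,P_2,Q_1,Q_2)$ consists of a vertex $v$, two $s$-$v$-paths $P_1,P_2$ and two $v$-$t$-paths $Q_1,Q_2$, not necessarily distinct. It is \emph{linearizable} with respect to $f$ if some $c\colon A\to\R$ satisfies $f(P_i\cdot Q_j)=c(P_i\cdot Q_j)$ for all $i,j\in\{1,2\}$.
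\end{definition}

\begin{theorem}\label{thm:char}
Let $G$ be a $\Pst$-covered acyclic digraph and let $f\colon\Pst\to\R$ be arbitrary. The following are equivalent.
\begin{enumerate}
\item[(a)] The instance $(G,s,t,f)$ is linearizable.
\item[(b)] Every two-path system in $G$ is linearizable with respect to $f$.
\item[(c)] Every two-path system in $G$ satisfies
\begin{equation}\label{eq:swap}
f(P_1\cdot Q_1)-f(P_1\cdot Q_2)=f(P_2\cdot Q_1)-f(P_2\cdot Q_2).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). If $c$ linearizes a two-path system, then both sides of~\eqref{eq:swap} equal $c(Q_1)-c(Q_2)$, so (b) implies (c).

Assume (c). For each $v\ne s$ fix any $v$-$t$-path $N_v$, and put $h(P):=f(P\cdot N_v)$ for every $s$-$v$-path $P$. Give the trivial path at $s$ the value $h=0$. For an arc $a=(u,v)$ and an $s$-$u$-path $P$ define
\[
c(a):=h(P\cdot a)-h(P).
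\]
This does not depend on $P$: for $u=s$ there is only one choice, and for $u\ne s$ it is~\eqref{eq:swap} with $Q_1=a\cdot N_v$ and $Q_2=N_u$. Along any $R\in\Pst$ the sum of the arc costs therefore telescopes to $c(R)=h(R)$. As $N_t$ is trivial, $h(R)=f(R)$.\qed
\end{proof}

\section{A linear time algorithm for the \textsc{Lin}SPP$_d$}\label{sec:algo}

For $S\subseteq A$ define $x_S\colon\Pst\to\{0,1\}$ by $x_S(P):=[S\subseteq P]$. Then
\[
f_q=\sum_{|S|\le d}q(S)\,x_S\qquad\text{and}\qquad x_S\,x_T=x_{S\cup T}.
\]
Different costs $q$ may give the same function $f_q$, because the $x_S$ are linearly dependent. In Section~\ref{sec:standard} we select a basis among them, and in Section~\ref{sec:pass} we express $f_q$ in this basis.

\subsection{Standard sets}\label{sec:standard}

Number the arcs $1,\dots,m$ according to a topological order of their tails, and identify each arc with its number. Arcs then increase along every path, and all arcs entering a vertex are smaller than all arcs leaving it. For distinct arc sets write $S\prec T$ if the largest arc of their symmetric difference lies in $T$. This is the total order obtained by comparing the sums $\sum_{a\in S}2^a$.

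\begin{definition}
A \emph{chain} is a subset of an $s$-$t$-path. An arc $a$ of a chain $S$ \emph{can be raised} in $S$ if $(S\setminus\{a\})\cup\{b\}$ is a chain for some arc $b>a$ with the same tail as $a$. A set is \emph{standard} if it is a chain in which every arc can be raised.
\end{definition}

The empty set is standard. The first lemma eliminates nonstandard sets, and the second shows that nothing more can be eliminated.

\begin{lemma}\label{lem:rule}
Let $S$ be nonstandard. If $S$ is not a chain, then $x_S=0$. Otherwise let $a$ be an arc that cannot be raised in $S$, let $u$ be its tail, and let $B=S\setminus\{a\}$. Then
\begin{equation}\label{eq:rule}
x_S=[u=s]\,x_B+\sum_{b\in\delta^-(u)}x_{B\cup\{b\}}-\sum_{b\in\delta^+(u),\ b<a}x_{B\cup\{b\}},
\end{equation}
and every set $T$ on the right satisfies $T\prec S$ and $|T|\le|S|$.
\end{lemma}

\begin{proof}
The first claim is immediate. Since $u\ne t$, flow conservation at $u$ reads
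\[
\sum_{b\in\delta^+(u)}x_{\{b\}}=[u=s]+\sum_{b\in\delta^-(u)}x_{\{b\}}.
\]
Multiply by $x_B$. On the left, the term $b=a$ becomes $x_S$, and the terms with $b>a$ vanish because $a$ cannot be raised. This gives~\eqref{eq:rule}. Each set $T$ arises from $S$ by deleting $a$ and adding at most one smaller arc.\qed
\end{proof}

\begin{lemma}\label{lem:indep}
The functions $x_S$ with $S$ standard are linearly independent.
\end{lemma}

\begin{proof}
Suppose that $\sum_T\lambda_Tx_T=0$ is a nontrivial relation among them, and let $S$ be the $\prec$-smallest set with $\lambda_S\ne0$. Reading paths as arc sequences from $s$, let $P$ be the lexicographically largest $s$-$t$-path containing $S$. The relation holds at $P$, so $P$ also contains a standard set $T\succ S$.

Let $a\in T\setminus S$ be the largest arc in which $S$ and $T$ differ, and let $u$ be its tail. As $a$ can be raised in $T$, some $s$-$t$-path $Q$ contains $T\setminus\{a\}$ and leaves $u$ by an arc $b>a$. Let $R$ follow $P$ from $s$ to $u$ and then $Q$ from $u$ to $t$. The arcs of $S$ smaller than $a$ lie on $P$ before $u$. The arcs of $S$ larger than $a$ belong to $T$, so they lie on $Q$, and they come after $u$ because all arcs before $u$ are smaller than $a$. Hence $S\subseteq R$. But $R$ agrees with $P$ up to $u$ and then uses $b$ instead of $a$, contradicting the choice of $P$.\qed
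\end{proof}

\subsection{The algorithm and its running time}\label{sec:pass}

For definiteness we always apply~\eqref{eq:rule} with the smallest arc $a$ that cannot be raised.

\boxxx{\textbf{Algorithm $\mathcal B$}
\begin{enumerate}
\item Visit the sets $S$ with $|S|\le d$ in $\prec$-decreasing order. If $S$ is nonstandard, rewrite the term $q(S)x_S$ by Lemma~\ref{lem:rule}: when $S$ is a chain, add $\pm q(S)$ to $q(T)$ for each term $\pm x_T$ on the right of~\eqref{eq:rule}; in either case, then set $q(S):=0$.
\item If now $q(S)\ne0$ for some $S$ with $|S|\ge2$, report ``not linearizable''. Otherwise return $c(a):=q(\{a\})+[a\in\delta^+(s)]\,q(\emptyset)$ for $a\in A$.
\end{enumerate}}

\begin{theorem}\label{thm:algo}
Algorithm $\mathcal B$ solves the \textsc{Lin}SPP$_d$ on acyclic digraphs in $\bigO(dm^d)$ time.
\end{theorem}

\begin{proof}
\emph{Correctness.} By Lemma~\ref{lem:rule}, rewriting preserves $f_q$ and moves cost only to sets that are still to be visited. So Step~1 ends with an expansion of $f_q$ over standard sets, and by Lemma~\ref{lem:indep} there is only one such expansion. If Step~2 returns $c$, then $c$ linearizes $f_q$, since every $s$-$t$-path has exactly one arc leaving $s$. Conversely, suppose that $f_q=\sum_a c'(a)x_{\{a\}}$ for some $c'$. Rewriting never increases the size of a set, so Step~1 applied to $c'$ gives an expansion of $f_q$ over standard sets of size at most one. By uniqueness it is the expansion computed from $q$, and Step~2 returns a solution.

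\emph{Running time.} We may assume $2\le d\le m$, so that $(m+1)^d=\bigO(m^d)$. Encode a set by listing its arcs in decreasing order and padding with zeros to length $d$, and store $q$ in an array indexed by $\{0,\dots,m\}^d$. An access takes $\bigO(d)$ time. The order $\prec$ is the lexicographic order of the codes, so the sets are visited by one backward scan of the array.

By one backward search from each vertex $w$ we tabulate which vertices reach $w$ and, for each such vertex $u\neq w$, the largest arc $g(u,w)$ that begins a $u$-$w$-path. This takes $\bigO(nm)=\bigO(m^2)$ time. Let $S=\{a_1<\dots<a_k\}$ with $a_i=(u_i,v_i)$, and put $u_{k+1}=t$. Then $S$ is a chain iff $v_i$ reaches $u_{i+1}$ for all $i$. In that case $a_i$ can be raised iff $a_i\ne g(u_i,u_{i+1})$. Thus each set is classified in $\bigO(d)$ time.

An application of~\eqref{eq:rule} makes at most $\deg(u)$ additions. Each pair $(B,u)$ occurs at most once, because $a$ must be the largest arc leaving $u$ that extends $B$ to a chain. Since $|B|\le d-1$, there are at most
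\[
(m+1)^{d-1}\sum_{u\in V}\deg(u)=2m(m+1)^{d-1}=\bigO(m^d)
\]
additions in total, each taking $\bigO(d)$ time.\qed
\end{proof}

For fixed $d$ the input has $\Theta(m^d)$ coefficients, so the running time is linear. For the QSPP it is $\bigO(m^2)$.

\begin{example}
Let arcs $1,2$ go from $s$ to $v$ and arcs $3,4$ from $v$ to $t$, and let $d=2$. The standard sets are $\emptyset$, $\{1\}$, $\{3\}$ and $\{1,3\}$. Step~1 leaves the cost
$q(\{1,3\})-q(\{1,4\})-q(\{2,3\})+q(\{2,4\})$
on the set $\{1,3\}$. It vanishes exactly when~\eqref{eq:swap} holds for the four paths of this digraph.
\end{example}

\section{The subspace of linearizable instances}\label{sec:space}

Fix $G,s,t$ and $d\ge 2$, and regard order-$d$ costs as vectors with one coordinate for each set of at most $d$ arcs. The linearizable costs form a subspace $\mathcal L_d$. Let $e_S$ be the unit vector of the set $S$. For nonstandard $S$ we define a vector $r_S$. If $S$ is not a chain, then $r_S:=e_S$. Otherwise $r_S$ is $e_S$ minus the right-hand side of~\eqref{eq:rule}, with every $x_T$ replaced by $e_T$.

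\begin{theorem}
The vectors $r_S$ for nonstandard $S$ with $|S|\le d$, together with the vectors $e_S$ for standard $S$ with $|S|\le1$, form a basis of $\mathcal L_d$. It can be listed in sparse form in $\bigO(dm^d)$ time.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rule} each $r_S$ gives cost zero to all paths, and $e_S$ is linearizable for $|S|\le1$. So the listed vectors lie in $\mathcal L_d$. They are independent, since $S$ is the $\prec$-largest set in the support of the vector indexed by $S$. Step~1 of Algorithm~$\mathcal B$ subtracts multiples of the vectors $r_S$ from $q$. For $q\in\mathcal L_d$ it leaves a combination of the listed $e_S$, so the vectors span $\mathcal L_d$. Listing them takes the same work as Step~1.\qed
\end{proof}

\end{document}
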